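\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb,enumerate}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\fA}{{\mathfrak{A}}}
\newcommand{\fS}{{\mathfrak{S}}}
\newcommand{\bC}{{\mathbf{C}}}
\newcommand{\bN}{{\mathbf{N}}}
\newcommand{\bO}{{\mathbf{O}}}
\newcommand{\bZ}{{\mathbf{Z}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\cP}{{\mathcal{P}}}
\newcommand{\Aut}{{\operatorname{Aut}}}
\newcommand{\Out}{{\operatorname{Out}}}
\newcommand{\IBr}{{\operatorname{IBr}}}
\newcommand{\Irr}{{\operatorname{Irr}}}
\newcommand{\PSL}{{\operatorname{L}}}
\newcommand{\PSU}{{\operatorname{U}}}
\newcommand{\SL}{{\operatorname{SL}}}
\let\al=\alpha
\let\la=\lambda
\let\eps=\epsilon

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Main Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

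\begin{document}

\title[Blocks with Few Modular Characters]{On Blocks with Few Modular Characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a $p$-block with $l$ irreducible modular characters is Morita
equivalent to a block of a group built from fewer than $l$ quasi-simple groups,
a solvable group, and a group of order bounded in terms of $l$. (For $p=5$ we
also allow composition factors $\fA_6$.) The main step is a quantitative form of
the Howlett--Isaacs theorem: the number of simple modules of a twisted group
algebra bounds the index of the solvable radical, in every characteristic
except~$5$.
\end{abstract}

\maketitle

\section{Introduction}

Let $B$ be a Brauer $p$-block of a finite group $G$, with $l(B)$ irreducible
modular characters. How complicated can $B$ be when $l(B)$ is small? The examples
of $p$-groups and of blocks of defect zero show that neither the defect of $B$ nor
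the non-solvable part of $G$ is bounded. One should ask instead how much
non-solvability is needed to produce the module category of $B$.

\medskip

For $l(B)=1$ the answer is known. G.~Malle, G.~Navarro and B.~Sp\"ath \cite{MNS}
proved that the modular character then lifts. They also recorded the conjecture of
R.~Kessar and M.~Linckelmann that $B$ is Morita equivalent to a block of a
$p$-solvable group. Building on \cite{JZZ}, K.~Zhang and Y.~Zhou \cite{ZZ} have
recently proved this conjecture, even with a solvable group. We know of no result
of this kind for any $l(B)>1$. Our main result applies to all blocks. Morita
equivalences are taken over a sufficiently large complete discrete valuation ring
$\cO$ of characteristic zero, with algebraically closed residue field of
characteristic $p$.

\begin{thmA}
 There is a function $f$ with the following property. Let $p$ be a prime, let $B$
 be a $p$-block of a finite group, and let $l=l(B)$. Then $B$ is Morita equivalent
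 to a block of a finite group $H$ with normal subgroups $E\le R$ such that
 \begin{enumerate}[\rm(1)]
  \item $E$ is a central product of at most $l-1$ quasi-simple groups;
  \item $R/E$ is solvable, except that for $p=5$ it may also have composition
   factors $\fA_6$; and
  \item $|H:R|\le f(l)$.
 \end{enumerate}
 Moreover, $H$ has at most $3(l-1)/2$ non-abelian composition factors, not
 counting $\fA_6$ if $p=5$.
\end{thmA}

Suppose that $p\ne5$. For $l=1$ this is the theorem of Zhang and Zhou. For $l=2$
it says that a single non-abelian composition factor always suffices. The order
of $E$ cannot be bounded in terms of $l$ (see Remark~\ref{rem:sharp}).

The difficulty is already present for $p$-constrained groups, where it becomes a
question about twisted group algebras. We answer it in all characteristics. If
$p=0$, Brauer characters are understood to be ordinary characters.

\begin{thm}   \label{thm:HI}
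 There is a function $f_0$ with the following property. Let $p$ be a prime or zero,
 let $N\lhd G$, let $\theta\in\IBr(N)$ be $G$-invariant, and let
 $l=|\IBr(G|\theta)|$. Then $G/N$ has at most $3(l-1)/2$ non-abelian composition
 factors, all of order at most $f_0(l)$, where $\fA_6$ is disregarded if $p=5$. In
 particular, if $p\ne5$, the index of the solvable radical of $G/N$ is bounded in
 terms of $l$ alone.
\end{thm}

For $l=1$ this is the theorem of R.~Howlett and I.~M.~Isaacs \cite{HI} on groups of
central type if $p=0$, and its modular version by Navarro, Sp\"ath and P.~H.~Tiep
\cite{NST} if $p>0$ and $p\ne5$. We obtain a new proof of both. For trivial
$\theta$, the bound on the index is a version of Landau's theorem for $p$-regular
classes, see \cite{MN}. The question whether $|\Irr(G|\theta)|$ bounds the
non-solvable part of $G/N$ has been asked before; we recall it being attributed to
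A.~Jaikin-Zapirain.

B.~Sambale \cite{Sa} showed that $\fA_6$ does not occur when $p=5$ and $l=1$. It is
therefore remarkable that the exception in Theorem~\ref{thm:HI} is real: for $p=5$
and $l=2$ there can be arbitrarily many composition factors $\fA_6$
(Proposition~\ref{prop:A6}).

\medskip

Our proof depends on the Classification of Finite Simple Groups. The use of primes
not dividing the Schur multiplier, and of subgroups of prime power index, goes back
to \cite{HI}. The new point is to count regular classes of $\pi$-elements, for
suitable sets of primes $\pi$, in place of characters. Chief factors of
$\pi'$-order can then be discarded, and the other abelian chief factors give
actions on affine spaces. To pass from Theorem~\ref{thm:HI} to the Main Theorem we
use one result of the preprint \cite{ZZ}, quoted as Theorem~\ref{thm:ZZ}.

We do not expect the linear bounds to be optimal for large $l$. Nor can we decide
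whether the factors $\fA_6$ in the Main Theorem can be removed by a further Morita
equivalence.

\section{Some results on simple groups}   \label{sec:simple}

In this section and the next two, $p$ is a prime or zero. We call a simple group
\emph{relevant} if it is non-abelian and, in case $p=5$, not isomorphic to
$\fA_6$. A set of primes $\pi$ is \emph{admissible} if $p\notin\pi$ and, in case
$p=5$, also $2\notin\pi$.

Let $S$ be a non-abelian simple group with universal covering group $\hat S$, and
put $\mu(S)=|\bZ(\hat S)|$. An element $x\in S$ is \emph{stable} if some preimage
of $x$ in $\hat S$ is fixed by $\bC_{\Aut(S)}(x)$. Elements of order prime to
$\mu(S)$ are stable, since they have a unique preimage of the same order.

A \emph{$\pi$-count} of $S$ is a number of one of the following two types:
\begin{itemize}
 \item (\emph{class type}) the number of $\Aut(S)$-classes of stable
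  $\pi$-elements of $S$, the identity included;
 \item (\emph{affine type}) the number of orbits of a group $A$, with
  $S\le A\le\Aut(S)$, on a finite affine space over $\FF_r$ on which $S$ has no
  fixed point, where $r\in\pi$.
\end{itemize}
We need lower bounds for these numbers.

\subsection{Prime divisors}
Let $\sigma(S)$ be the set of odd primes dividing $|S|$ but not $\mu(S)$. If $\pi$
meets $\sigma(S)$, then the $\pi$-count of class type is at least~$2$.

\begin{lem}   \label{lem:primes}
 We have $\sigma(\fA_6)=\{5\}$, and $|\sigma(S)|\ge2$ for all other $S$. Moreover,
 $|\sigma(S)|$ tends to infinity with the degree of $S$ if $S$ is alternating, and
 with the rank of $S$ if $S$ is classical.
\end{lem}

\begin{proof}
We use the Schur multipliers listed in \cite[\S6.1]{GLS}. If $\mu(S)$ is a power
of~$2$, apply Burnside's $p^aq^b$-theorem. Suppose that $3$ is the only odd prime
dividing $\mu(S)$. The claim is clear if $|S|$ has at least four prime divisors.
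The simple groups with three prime divisors are $\fA_5$, $\fA_6$, $\PSL_2(7)$,
$\PSL_2(8)$, $\PSL_2(17)$, $\PSL_3(3)$, $\PSU_3(3)$ and $\PSU_4(2)$, see
\cite{He}. Among these, only $\fA_6$ has multiplier of order divisible by~$3$.

In the remaining cases $S$ is $\PSL_n(q)$ (put $\eps=1$) or $\PSU_n(q)$ (put
$\eps=-1$), with $n\ge5$, $q\ge4$ and $\mu(S)=\gcd(n,q-\eps)$. Then $\sigma(S)$
contains an odd prime divisor of $q^2+1$ and a prime divisor different from $3$ of
$q^2+\eps q+1$, and these are distinct.

The last assertion is clear for alternating groups. For classical groups of rank
$n$, use Zsigmondy primes of $q^{2i}-1$ for $2\le i\le n/2$.
\end{proof}

\subsection{Affine spaces of odd characteristic}
The next lemma fails for $r=2$, since $\PSL_3(2)$ acts transitively on an affine
space with eight points.

\begin{lem}   \label{lem:intrans}
 Let $r$ be an odd prime, and let $S$ act without a fixed point on a finite affine
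 space $\Omega$ over $\FF_r$. Then the $S$-orbits do not all have the same length.
 Hence, if $2\notin\pi$, every $\pi$-count of affine type is at least~$2$.
\end{lem}

\begin{proof}
Otherwise the common length is a power $r^b>1$. By Guralnick \cite[Thm.~1]{Gu},
the action of $S$ on each orbit is one of the following: $\fA_n$ on $n=r^b$
points; $\PSL_d(q)$ on the points or the hyperplanes of its projective space;
$\PSL_2(11)$ or $M_{11}$ on $11$ points; $M_{23}$ on $23$ points; or $\PSU_4(2)$ on
$27$ points. In each case all orbits afford the same permutation character $\psi$.
The fixed points of $x\in S$ on $\Omega$ form an affine subspace or the empty set,
and there are $|\Omega|r^{-b}\psi(x)$ of them. So every non-zero value of $\psi$ is
a power of $r$.

For $\fA_n$, however, $\psi$ takes the consecutive values $n-3$ and $n-4$. For
$\PSL_d(q)$ with $d\ge3$, a transvection has $(r^b-1)/q>1$ fixed points. For
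$\PSL_2(q)$ and $\PSU_4(2)$, the character $\psi$ takes the value~$2$. Involutions
in $\PSL_2(11)$, $M_{11}$ and $M_{23}$ have $3$, $3$ and $7$ fixed points
respectively. This is a contradiction in each case.

Finally, if $A$ is transitive, then the orbits of its normal subgroup $S$ all have
the same length.
\end{proof}

\subsection{Groups of Lie type of bounded rank}
The following is in the spirit of \cite{HK}.

\begin{lem}   \label{lem:Lie}
 Let $S$ be of Lie type of rank at most $n$ in characteristic $s$, and let $\pi$ be
 the largest admissible set not containing $s$. If $S$ has a $\pi$-count at most
 $k$, then $|S|$ is bounded in terms of $n$ and $k$, independently of $p$.
\end{lem}

\begin{proof}
Let $q=s^a$ be the size of the underlying field. (For Suzuki and Ree groups, $a$ is
odd.) We may assume that $q$ is large. Below, $c$ denotes various constants
depending only on $n$. Thus $\mu:=\mu(S)\le c$, $|\Out(S)|\le ca$ and
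$|\Aut(S)|\le q^c$.

Suppose that the count has affine type. Since $S$ is perfect, it acts non-trivially
on the space of translations. This space has characteristic $r\ne s$, so its
dimension is at least $(q-1)/2$ by Landazuri--Seitz \cite{LS}. Hence
$2^{(q-1)/2}\le kq^c$, which bounds $q$.

Now suppose that the count has class type. Let $x\in S$ be a $\pi$-element, and put
$x_i=x^{\mu^i}$. The groups $C_i=\bC_{\Aut(S)}(x_i)$ form an increasing chain. The
$x_i$ lie in a common maximal torus of the ambient algebraic group, so there are at
most $c$ distinct groups $C_i\cap S$. The chain of the $C_iS/S\le\Out(S)$ increases
at most $\log_2(ca)$ times. So $C_i=C_{i+1}$ for some $i\le c+\log_2a$.

Put $y=x_{i+1}$. If $\hat x\in\hat S$ is a preimage of $x_i$, then $C_i$ fixes
$\hat x$ modulo $\bZ(\hat S)$, and hence fixes $\hat x^\mu$. Thus $y$ is stable,
and so are all generators of $\langle y\rangle$. Also $o(y)\ge o(x)/(ca^c)$.
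Conjugate elements of a maximal torus are conjugate under the Weyl group, so at most
$ca$ of these generators lie in any one $\Aut(S)$-class. As there are at least
$\sqrt{o(y)/2}$ generators, we obtain
$$o(x)\le ck^2a^c\qquad\text{for every $\pi$-element }x\in S.\leqno(*)$$

Unless $S$ is a Suzuki group, it has a subgroup $\SL_2(q)$ or $\PSL_2(q)$, and hence
elements of the two coprime orders $(q\pm1)/\gcd(2,q-1)$. In a Suzuki group take the
coprime orders $q-1$ and $q+\sqrt{2q}+1$. If $p\ne5$, or if $q$ is even, one of
these two elements is a $\pi$-element, and $(*)$ bounds $q$.

Finally let $p=5$ and let $q$ be odd. Let $t$ be the $\{2,5\}'$-part of $q^2-1$.
Then $S$ has a $\pi$-element of order at least $\sqrt t$, so $t\le ck^4a^c$. The
$\{2,5\}$-part of $s^{4a}-1$ is at most $s^4a$. So if $a\ge3$, then
$t\ge q^{2/3}/(2a)$, and $q$ is bounded. If $a\le2$, then $t$ is bounded. The
consecutive integers $(q\pm1)/2$ then have all their prime divisors in a finite set
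depending only on $n$ and $k$. By St\o rmer's theorem \cite{St}, there are only
finitely many such pairs.
\end{proof}

\section{Regular classes}   \label{sec:regular}

By a \emph{triple} $(G,M,\al)$ we mean a finite group $G$, a normal subgroup $M$,
and a class $\al\in H^2(G,\CC^\times)$. Let $\CC_\al G$ be the twisted group
algebra, with basis $\{u_g\}$. For commuting $x,g\in G$ define
$\langle x,g\rangle\in\CC^\times$ by $u_xu_g=\langle x,g\rangle u_gu_x$. This is
multiplicative in $x\in\bC_G(g)$ and in $\al$. Recall that $x$ is
\emph{$\al$-regular} if $\langle x,g\rangle=1$ for all $g\in\bC_G(x)$. Put
$$k_\pi(G,M,\al)=\text{the number of $G$-classes of $\al$-regular
  $\pi$-elements of $M$}.$$
This number is positive, and it can only grow if $\pi$ or $M$ is enlarged. It is the
dimension of the space of fixed points of $G$, acting by conjugation, on
$$W=\operatorname{span}\{u_x\mid x\in M\text{ is a $\pi$-element}\}.$$
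By multiplicativity, it depends only on the $\pi$-part of $\al$.

\begin{lem}   \label{lem:clifford}
 Let $(G,M,\al)$ be a triple, and let $N\le M$ be normal in $G$.
 \begin{enumerate}[\rm(a)]
  \item If $N$ is a $\pi$-group, then there are classes $\al_e$ such that
   $$k_\pi(G,M,\al)=\sum_e k_\pi(G_e/N,M_e/N,\al_e),$$
   where $e$ runs over representatives of the $G$-orbits of primitive central
   idempotents of $\CC_\al N$.
  \item Suppose that $N$ is a $\pi'$-group, or that $N\cong\fA_6^m$ is minimal
   normal in $G$ and $2\notin\pi$. Then
   $k_\pi(G,M,\al)\ge k_\pi(G/N,M/N,\beta)$ for some $\beta$.
  \item If $N\cong S^m$ is a non-abelian minimal normal subgroup of $G$, and $u$ is
   the $\pi$-count of class type of $S$, then
   $$k_\pi(G,M,\al)\ge\binom{m+u-1}{m}\,k_\pi(G,\bC_M(N),\al).$$
 \end{enumerate}
\end{lem}

\begin{proof}
(a) The $\pi$-elements of $M$ form a union of cosets of $N$, so $W$ is a
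$\CC_\al N$-bimodule. Its $G$-fixed points commute with $\CC_\al N$, whence
$W^G\cong\bigoplus_e(eWe)^{G_e}$. By Clifford theory,
$$e\,\CC_\al G\,e\cong e\,\CC_\al N\otimes\CC_{\al_e}(G_e/N)$$
as $G_e/N$-graded algebras, where the second factor is the centraliser of the first.
Here $eWe$ is the sum of the components indexed by the $\pi$-elements of $M_e/N$.
Taking fixed points under $N$, and then under $G_e/N$, gives the formula.

(b) We may replace $\al$ by its $\pi$-part. Suppose that $N$ is a $\pi'$-group.
Then $\al$ is the inflation of a class $\beta$ of $G/N$. Every $\beta$-regular
$\pi$-element $\bar x\in M/N$ has a preimage $x$ which is a $\pi$-element. This
preimage is $\al$-regular, since $\bC_G(x)$ maps into $\bC_{G/N}(\bar x)$.

Now let $N\cong\fA_6^m$. We may identify the simple factors of $N$ in such a way
that $\al$ restricts to the same class $\al_0$ on each of them, and $G$ acts on $N$
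through $A\wr\fS_m$, where $A$ is the stabiliser of $\al_0$ in $\Aut(\fA_6)$. As
$\al_0$ has odd order and $A/\fA_6$ is a $2$-group, $\al_0$ extends to $A$. Choose
a projective representation of $A$ belonging to such an extension. Its $m$th tensor
power is a projective representation of $A\wr\fS_m$. Let $\cP$ be the pull-back to
$G$, and let $\gamma$ be the class of $\cP$. Then $\al\gamma^{-1}$ is trivial on the
perfect group $N$, so it is the inflation of a class $\beta$ of $G/N$.

Let $\bar x\in M/N$ be a $\beta$-regular $\pi$-element. Its image in
$(A/\fA_6)\wr\fS_m$ has odd order, so it is conjugate to an element of $\fS_m$.
Hence $\bar x$ has a preimage $x$ whose image in $A\wr\fS_m$ is conjugate to an
element of $\fS_m$. Replacing $x$ by its $\pi$-part changes neither this image nor
$\bar x$. A permutation of tensor factors has non-zero trace, so $\cP(x)$ has
non-zero trace, and $x$ is $\gamma$-regular. As before, $x$ is also regular for the
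inflation of $\beta$. So $x$ is $\al$-regular.

In both cases, non-conjugate elements $\bar x$ give non-conjugate elements $x$.

(c) Write $N=S_1\times\cdots\times S_m$, and let $x=x_1\cdots x_m$ with stable
$\pi$-elements $x_i\in S_i$. We claim that $x$ is $\al$-regular. Work in a finite
central extension $\hat G$ of $G$ belonging to $\al$, and let $X_i$ be the derived
subgroup of the preimage of $S_i$. The $X_i$ are quotients of $\hat S$, and they
commute with each other.

Let $g\in\bC_G(x)$, and suppose that $S_i$ lies in a $g$-cycle of length $j$. Then
$g^j$ centralises $x_i$, so by stability it fixes a preimage $\hat x_i\in X_i$.
Hence $g$ fixes $\hat x_i\hat x_i^g\cdots\hat x_i^{g^{j-1}}$. The product of these
elements over all cycles is a preimage of $x$ fixed by $g$. This proves the claim.
The multiset of the $\Aut(S)$-classes of the $x_i$ is invariant under conjugation.
So $k_\pi(G,N,\al)\ge\binom{m+u-1}{m}$.

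Finally, let $x\in N$ and $y\in\bC_M(N)$ be $\al$-regular $\pi$-elements. The two
normal subgroups intersect trivially, so $\bC_G(xy)=\bC_G(x)\cap\bC_G(y)$, and $xy$
is $\al$-regular. Its class determines those of $x$ and $y$.
\end{proof}

To apply part (a) to an abelian chief factor, we need to understand affine actions.

\begin{lem}   \label{lem:affine}
 Let $G$ act faithfully on a finite affine space $\Omega$ whose space of
 translations $V$ is an irreducible $\FF_rG$-module. Let $M\lhd G$. Then one of the
 following holds.
 \begin{enumerate}[\rm(1)]
  \item For some $e\in\Omega$, the groups $M_e$ and $M$ have the same non-abelian
   composition factors.
  \item $M$ contains a non-abelian minimal normal subgroup
   $L=S_1\times\cdots\times S_m$ of $G$ with $\bC_G(L)=1$. Moreover,
   $\Omega=\Omega_1\times\cdots\times\Omega_m$ for affine spaces $\Omega_i$, which
   $G$ permutes as it permutes the $S_i$. The group $S_1$ has no fixed point on
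   $\Omega_1$, and $\bC_G(S_1)$ acts trivially on $\Omega_1$.
 \end{enumerate}
\end{lem}

\begin{proof}
We may assume that $M\ne1$. Let $L\le M$ be minimal normal in $G$. If $L$ consists
of translations, then $L=V$ and $M=V\rtimes M_e$, so (1) holds. Otherwise
$\bC_V(L)=0$, and $L$ has at most one fixed point on $\Omega$. If it has one, then
$G$ fixes this point, and (1) holds. This is the case when $L$ is abelian, for then
$L$ is an $r'$-group.

So let $L=S_1\times\cdots\times S_m$ be non-abelian, without a fixed point. By
Clifford's theorem, $V$ is semisimple for each $S_i$. Thus
$V=V_i\oplus\bC_V(S_i)$, where $V_i=[V,S_i]$. Put $\Omega_i=\Omega/\bC_V(S_i)$, an
affine space over $V_i$.

Suppose that $S_1$ fixes a point of $\Omega_1$. Being perfect, it then fixes the
corresponding fibre in $\Omega$ pointwise. By conjugacy, every $S_i$ has a fixed
point on $\Omega$. The projections of $\Omega$ onto $\Omega^{S_i}$ along $V_i$
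commute with $L$, and applying them in turn produces a fixed point of $L$. This
contradiction shows that $S_1$ has no fixed point on $\Omega_1$.

Let $\Delta$ be a minimal non-empty $S_1$-invariant affine subspace of $\Omega_1$.
It has positive dimension. Put $K=\bC_G(S_1)$, and let $g\in K$. The map
$$\delta:\Delta\longrightarrow V_1,\qquad e\longmapsto e^g-e,$$
is affine and commutes with $S_1$. Its image is a coset of a submodule $U$, and this
coset is an $S_1$-fixed vector of $V_1/U$. As $V_1$ is semisimple without trivial
constituents, the image contains~$0$. By minimality, $\delta^{-1}(0)=\Delta$. Thus
$K$ fixes $\Delta$ pointwise, and $U_1:=\bC_{V_1}(K)\ne0$.

The subspace $U_1$ is invariant under $\bN_G(S_1)$, and is centralised by $S_j$ for
$j\ne1$. Its conjugates $U_i\le V_i$ therefore have direct sum, and this sum is $V$
by irreducibility. It follows that $U_i=V_i$ for all $i$, that the natural map
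$\Omega\to\prod_i\Omega_i$ is bijective, and that $K$ acts trivially on $\Omega_1$.
Hence $\bC_G(L)$ acts trivially on every $\Omega_i$, and (2) holds.
\end{proof}

We can now state the inductive step.

\begin{prop}   \label{prop:step}
 Let $\pi$ be admissible, and let $(G,M,\al)$ be a triple with $M\ne1$. Then there
 is a triple $(G_1,M_1,\al_1)$ with $|M_1|<|M|$ for which one of the following holds.
 \begin{enumerate}[\rm(A)]
  \item $M$ and $M_1$ have the same relevant composition factors, and
   $$k_\pi(G,M,\al)\ge k_\pi(G_1,M_1,\al_1).$$
  \item There are a non-abelian simple group $S$, an integer $m\ge1$ and a
   $\pi$-count $u$ of $S$, of affine type if $S$ is not relevant, such that
   $$k_\pi(G,M,\al)\ge\binom{m+u-1}{m}\,k_\pi(G_1,M_1,\al_1).$$
   The non-abelian composition factors of $M$ are those of $M_1$, together with $m$
   copies of $S$ and those of a subgroup of $\fS_m$.
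 \end{enumerate}
\end{prop}

\begin{proof}
Let $N\le M$ be minimal normal in $G$. First suppose that $N\cong S^m$ is
non-abelian. If $S$ is not relevant, then $S\cong\fA_6$ and $2\notin\pi$, and (A)
holds by Lemma~\ref{lem:clifford}(b). If $S$ is relevant, put $M_1=\bC_M(N)$. Then
$$S^m\le M/M_1\le\Aut(S)\wr\fS_m,$$
and $\Out(S)$ is solvable. So (B) holds by Lemma~\ref{lem:clifford}(c).

Now let $N$ be an elementary abelian $r$-group. If $r\notin\pi$, then (A) holds by
Lemma~\ref{lem:clifford}(b). So let $r\in\pi$. The radical of the pairing
$\langle\,,\,\rangle$ on $N$ is normal in $G$, so $\CC_\al N$ is either simple or
commutative. If it is simple, then (A) holds by Lemma~\ref{lem:clifford}(a).

If it is commutative, its primitive idempotents form an affine space $\Omega$ over
the irreducible $\FF_rG$-module $\Irr(N)$. Let $M_0\ge N$ be the kernel of $M$ on
$\Omega$. Apply Lemma~\ref{lem:affine} to the groups induced by $G$ and $M$ on
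$\Omega$. In case (1), we obtain (A) from Lemma~\ref{lem:clifford}(a), with
$M_1=M_e/N$.

In case (2), put $S=S_1$, and let $u$ be the number of orbits of the stabiliser of
$S_1$ on $\Omega_1$. This is a $\pi$-count of affine type, and $G$ has at least
$\binom{m+u-1}{m}$ orbits on $\Omega$. Each summand in
Lemma~\ref{lem:clifford}(a) is at least $k_\pi(G_e/N,M_0/N,\al_e)$. Choose $e$ for
which this last number is smallest, and let $(G_1,M_1,\al_1)$ be the corresponding
triple. Since $S^m\le M/M_0\le\Aut(S)\wr\fS_m$, we obtain (B).
\end{proof}

\section{Characters over a central subgroup}   \label{sec:HI}

Write $c(M)$ for the number of relevant composition factors of $M$, counted with
multiplicity. We will use that a subgroup of $\fS_m$ has fewer than $m/2$
non-abelian composition factors. Indeed, each of them has order divisible by~$4$,
and $2^m$ does not divide $m!$.

\begin{thm}   \label{thm:triples}
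 There is an increasing function $f_0$, independent of $p$, with the following
 property. Let $(G,M,\al)$ be a triple, and put $k=k_{p'}(G,M,\al)$. Then
 $c(M)\le3(k-1)/2$, and every relevant composition factor of $M$ has order at most
 $f_0(k)$.
\end{thm}

\begin{proof}
Let $\pi$ be the set of odd primes different from $p$. We show by induction on $|M|$
that
$$c(M)\le\tfrac32\big(k_\pi(G,M,\al)-1\big).$$
This is clear if $M=1$. Otherwise apply Proposition~\ref{prop:step}. In case (A) we
are done by induction. In case (B) we have $u\ge2$. This follows from
Lemma~\ref{lem:intrans} for a count of affine type, and from Lemma~\ref{lem:primes}
for a count of class type. Hence
$$k_\pi(G,M,\al)\ge(m+1)\,k_\pi(G_1,M_1,\al_1)\ge m+k_\pi(G_1,M_1,\al_1).$$
Since $c(M)\le c(M_1)+3m/2$, the first assertion follows.

Now let $T$ be a relevant composition factor of $M$ with $|T|>(2k)!$. We claim that
\begin{center}
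for every admissible $\pi$, some $\pi$-count of $T$ is at most $k_\pi(G,M,\al)$.
\end{center}
Apply Proposition~\ref{prop:step} repeatedly, until $T$ is no longer a composition
factor of the normal subgroup in the triple. Neither $k_\pi$ nor $c$ increases in
this process. The last step is of type (B), with data $S$, $m$ and $u$, say. If
$T\cong S$, the claim holds because $\binom{m+u-1}{m}\ge u$.

Otherwise $T$ is a section of $\fS_m$, so $m>2k$. If $S$ is relevant, this
contradicts $m\le c(M)\le 3(k-1)/2$. If $S$ is not relevant, then $2\notin\pi$ and
$u$ has affine type. Thus $u\ge2$ by Lemma~\ref{lem:intrans}, and
$m+1\le k_\pi(G,M,\al)\le k$. This is again a contradiction, and the claim is proved.

Take $\pi=\{r\}$, where $r\in\sigma(T)$ and $r\ne p$. Every $\pi$-count of $T$ is at
least~$2$, so $M$ contains a non-trivial $\al$-regular $r$-element. Different primes
$r$ give different classes, whence $|\sigma(T)|\le k$. By Lemma~\ref{lem:primes},
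either $|T|$ is bounded in terms of $k$, or $T$ is of Lie type of rank bounded in
terms of $k$. In the second case we apply the claim to the set $\pi$ of
Lemma~\ref{lem:Lie}, and that lemma bounds $|T|$.
\end{proof}

The following relative form of Theorem~\ref{thm:HI} is the one needed for blocks.

\begin{thm}   \label{thm:relative}
 Let $Z\le M\lhd G$, where $Z$ is a central $p'$-subgroup of $G$, and let
 $\la\in\Irr(Z)$. Let $k$ be the number of $G$-orbits on $\IBr(M|\la)$. Then
 $c(M)\le3(k-1)/2$, and every relevant composition factor of $M$ has order at most
 $f_0(k)$.
\end{thm}

\begin{proof}
The set $\IBr(M|\la)$ is a basis of the space of class functions $\psi$ on the
$p$-regular elements of $M$ which satisfy $\psi(xz)=\la(z)\psi(x)$ for $z\in Z$. So
$k$ is the dimension of the subspace of $G$-invariant functions. Let $\al$ be the
class of $G/Z$ determined by $\la$. A $G$-class of $p$-regular elements of $M/Z$
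supports a non-zero invariant function if and only if it is $\al$-regular, and this
function is then unique up to a scalar. Thus $k=k_{p'}(G/Z,M/Z,\al)$, and
Theorem~\ref{thm:triples} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:HI}]
By the theory of character triples (see \cite[Ch.~11]{Isa} and \cite[Ch.~8]{N}), we
may assume that $N$ is a central $p'$-subgroup. Now apply
Theorem~\ref{thm:relative} with $M=G$. For the last assertion, note that a group
with trivial solvable radical embeds in the automorphism group of its socle.
\end{proof}

We next show that $\fA_6$ really has to be disregarded.

\begin{prop}   \label{prop:A6}
 Let $p=5$ and $n\ge1$. There are a group $G$ with $n$ composition factors $\fA_6$,
 a central $5'$-subgroup $Z$ of $G$ and a character $\la\in\Irr(Z)$ such that
 $|\IBr(G|\la)|=2$.
\end{prop}

\begin{proof}
Let $\al_0$ generate $H^2(\fA_6,\CC^\times)\cong C_6$. Its stabiliser $A$ in
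$\Aut(\fA_6)$ contains $\fA_6$ with index~$2$. The group $6.\fA_6$ has exactly two
irreducible $5$-Brauer characters over the corresponding faithful central character,
and $A$ interchanges them (see \cite{Atl} and \cite[Thm.~2.8(4)]{MNS}).

Let $N=\fA_6^n$. Let $\Gamma\le A^n$ consist of the elements with an even number of
coordinates outside $\fA_6$, and put $U=\Gamma/N$. As $N$ is perfect, the
Hochschild--Serre spectral sequence gives an exact sequence
$$H^2(\Gamma,\CC^\times)\longrightarrow H^2(N,\CC^\times)^U
  \stackrel{d_3}{\longrightarrow}H^3(U,\CC^\times).$$
Let $\al_N$ be the class restricting to $\al_0$ on each factor, and let
$x_1,\ldots,x_n\in H^1(U,\FF_2)$ be the coordinate functions. The group
$H^3(C_2,\CC^\times)$ is generated by the image of the non-zero class in
$H^3(C_2,\FF_2)$. By naturality, $d_3(\al_N)$ is therefore either zero or the image
of $\sum_ix_i^3$.

Now $(x+y)^3=x^3+y^3+\operatorname{Sq}^1(xy)$ for classes of degree one, and the
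image of the Bockstein $\operatorname{Sq}^1$ vanishes in $H^3(U,\CC^\times)$. As
$\sum_ix_i=0$, we conclude that $d_3(\al_N)=0$. So $\al_N$ extends to a class of
$\Gamma$, which we may take to have order prime to~$5$. Let $(G,Z,\la)$ be a
corresponding central extension. The preimage of $N$ has $2^n$ irreducible Brauer
characters over $\la$. The group $U$ permutes them freely, with two orbits. Hence
$|\IBr(G|\la)|=2$.
\end{proof}

\begin{rem}
In Theorem~\ref{thm:HI} the number of characters cannot be replaced by the number of
their degrees. Let $S$ be any finite group, let $m=|S|$, and let $G=C_m\wr S$ be the
regular wreath product. Let $\la$ be a faithful character of the diagonal subgroup
$Z\cong C_m$ of the base group. If an element of $S$ of prime order $r$ fixed a
character of the base group over $\la$, then $\la$ would be an $r$th power, which is
impossible. So all characters in $\Irr(G|\la)$ have degree $m$. In particular, equal
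degrees over $\la$ do not force $G/Z$ to be solvable, contrary to a conjecture
discussed in \cite{NR}.
\end{rem}

\section{Proof of the main theorem}   \label{sec:main}

From now on $p$ is a prime. We use two results that replace a normal subgroup by a
smaller one. The first is the theorem of K\"ulshammer and Puig \cite{KP}. Suppose
that a block of $G$ covers a $G$-invariant nilpotent block of $N\lhd G$ with defect
group $D$. Then it is Morita equivalent to a block of a central $p'$-extension of a
group of order $|G:N|\,|D|$. The second is \cite[Props.~1.3 and~2.3]{ZZ}.

\begin{thm}[Zhang--Zhou]   \label{thm:ZZ}
 Let $X$ be a component of $G$, and let $L$ be the product of its $G$-conjugates. Let
 $B$ be a block of $G$ covering a $G$-invariant block of $L$ with defect group $D$,
 and let $b_X$ be the block of $X$ below it. Suppose that $\Aut(X)_{b_X}$ is
 transitive on $\IBr(b_X)$. Then $B$ is Morita equivalent to a block of a central
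 extension of $\bN_G(D)$ by a $p'$-group, in which the preimage of $\bZ(G)$ is
 central.
\end{thm}

\begin{lem}   \label{lem:reduced}
 Every block is Morita equivalent to a block $B$ of a group $H$ such that
 \begin{enumerate}[\rm(1)]
  \item every block of a normal subgroup covered by $B$ is $H$-invariant;
  \item $\bO_{p'}(H)\le\bZ(H)$; and
  \item for every component $X$ of $H$, with block $b_X$ below $B$, the group
   $\Aut(X)_{b_X}$ has at least two orbits on $\IBr(b_X)$.
 \end{enumerate}
\end{lem}

\begin{proof}
Let $B$ be a block of $H$, and put $Z=\bO_{p'}(\bZ(H))$. We show that if one of the
conditions fails, then $B$ is Morita equivalent to a block of a group for which the
index $|H:Z|$ is smaller. If (1) fails, use the Fong--Reynolds theorem. So assume
(1). If (2) fails, apply the K\"ulshammer--Puig theorem to $\bO_{p'}(H)$.

Suppose that (3) fails for $X$, and let $L$ and $D$ be as in Theorem~\ref{thm:ZZ}.
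If $\bN_H(D)<H$, apply that theorem. Otherwise $D\le\bZ(L)$, so the block of $LZ$
covered by $B$ is nilpotent. As $|H:LZ|\,|D|<|H:Z|$, we may apply the
K\"ulshammer--Puig theorem to $LZ$.
\end{proof}

The Main Theorem follows from Lemma~\ref{lem:reduced} and the next result.

\begin{thm}
 Let $B$ and $H$ be as in Lemma~\ref{lem:reduced}, and let $l=l(B)$. Let $E$ be the
 product of the components of $H$. Let $R/E$ be the largest normal subgroup of $H/E$
 without relevant composition factors. Then $H$ has at most $l-1$ components,
 $c(H)\le3(l-1)/2$, and $|H:R|$ is bounded in terms of $l$ alone.
\end{thm}

\begin{proof}
Let $X_1,\ldots,X_n$ be the components of $H$. Let $b$ be the block of $E$ covered by
$B$, and let $b_i$ be the block of $X_i$ covered by $b$. Then $\IBr(b)$ is identified
with $\IBr(b_1)\times\cdots\times\IBr(b_n)$. By condition (3), we can choose
non-empty proper subsets $Y_i\subset\IBr(b_i)$ which $H$ permutes as it permutes the
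$X_i$. The number of coordinates of a character that lie in the sets $Y_i$ is
constant on $H$-orbits, and it takes every value from $0$ to $n$. So $H$ has at least
$n+1$ orbits on $\IBr(b)$.

Put $Z=\bO_{p'}(H)$, $Q=\bO_p(H)$ and $C=\bC_H(E)$. Let $\la\in\Irr(Z)$ lie under
$B$. The group $C$ has no components, so its generalised Fitting subgroup is
$Q\times Z$. Thus $\bC_C(Q)=\bZ(Q)\times Z$. The block idempotents of $C$ are
supported on the $p$-regular elements of $\bC_C(Q)$, that is, on $Z$. Hence
$\IBr(C|\la)$ is the set of irreducible Brauer characters of a single block of $C$.
Let $k$ be the number of $H$-orbits on this set.

The group $EC$ is a central product, and the $p'$-part of $E\cap C=\bZ(E)$ lies in
$Z$. So $\IBr(b)\times\IBr(C|\la)$ is the set of irreducible Brauer characters of one
block of $EC$, and $B$ covers this block. Each of these characters lies under a member
of $\IBr(B)$, by \cite[Thm.~(9.4)]{N}. By Clifford's theorem, characters in different
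$H$-orbits lie under different members. Therefore
$$l\ge(n+1)k\ge n+k.$$
In particular, $n\le l-1$.

The group $H/EC$ embeds in $\Out(E)$. So its non-abelian composition factors are those
of the group induced by $H$ on $\{X_1,\ldots,X_n\}$. There are at most $n/2$ of them,
each of order at most $n!$. Applying Theorem~\ref{thm:relative} to $C\lhd H$, we
obtain
$$c(H)\le n+\tfrac12n+c(C)\le\tfrac32(n+k-1)\le\tfrac32(l-1).$$
We also see that every relevant composition factor of $H/E$ has order at most
$\max\{f_0(l),l!\}$.

By the choice of $R$, the socle of $H/R$ is a product of relevant simple groups. Its
order is therefore bounded in terms of $l$. Since $H/R$ embeds in the automorphism
group of this socle, the proof is complete.
\end{proof}

\begin{rem}   \label{rem:sharp}
Let $p\ge5$ divide $q+1$. The principal $p$-block of $\PSL_2(q)$ has two modular
characters. Its Brauer tree is a line with an exceptional vertex, of multiplicity at
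least two, at one end. For $p$-solvable groups, the tree is a star with the exceptional
vertex at its centre \cite[X.4.1]{F}. So any group with a Morita equivalent block has a
non-abelian composition factor of order divisible by $p$. Hence the Main Theorem is
sharp for $l=2$, and $|E|$ cannot be bounded in terms of $l$.
\end{rem}

\end{document}
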